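\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Confdim}{Confdim}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{stass}{Standing Assumptions}

\begin{document}

\title[On the exponents for which $D^{1,p}=N^{1,p}+\R$]{On the exponents for which $D^{1,p}=N^{1,p}+\R$ in metric measure spaces of uniformly locally controlled geometry}
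\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spaces $X$ of infinite measure and uniformly locally $p$-controlled geometry on which the Dirichlet space $D^{1,p}(X)$ equals $N^{1,p}(X)+\R$. When $X$ is geodesic, has unit balls of comparable measure, and is quasi-isometric to a one-ended hyperbolic group $G$, we show that equality holds exactly on a closed interval of exponents $[1,p_G]$. The cutoff $p_G$ is the conformal dimension of $\partial G$ unless $G$ has a one-ended almost malnormal quasiconvex subgroup of infinite index. We also show that equality holds for $1\le p\le n-1$ on the universal cover of every closed negatively curved $n$-manifold, with no pinching assumption. The main tool is a finiteness theorem for invariant decompositions of $\partial G$ into continua.
\end{abstract}

\maketitle

\noindent{\small\emph{Key words and phrases}: Dirichlet spaces, Newton-Sobolev spaces, hyperbolic groups, $\ell^p$-cohomology, conformal dimension, aspherical manifolds.}

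\medskip
\noindent{\small Mathematics Subject Classification (2020): Primary: 46E36. Secondary: 20F67, 31E05, 53C23.}

\tableofcontents

\section{Introduction}

Let $1\le p<\infty$, and let $(X,d,\mu)$ be a connected proper metric measure space of infinite measure. We ask when every function of finite $p$-energy is $p$-integrable up to an additive constant, that is, when
\begin{equation}\label{eq:id}
D^{1,p}(X)=N^{1,p}(X)+\R .
\end{equation}
Gibara, Kangasniemi and Shanmugalingam \cite[Theorem~1.1]{GKS} give six conditions under which \eqref{eq:id} fails. They also show that on $\mathbb H^n$ it holds exactly when $p\le n-1$, a fact which goes back to \cite{Str}. Their main open case is that of one-ended Gromov hyperbolic spaces and small $p$. The cutoff was later computed for a class of warped products in \cite{KKSS}, where its geometric meaning is raised as a question.

Our first result replaces the list of conditions by a characterization. We write $E^s=\{x:\dist(x,E)<s\}$, and $\Gamma(E,F)$ for the family of curves joining $E$ to $F$.

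\begin{theorem}\label{thm:char}
Let $X$ be of uniformly locally $p$-controlled geometry. Then \eqref{eq:id} holds if and only if both of the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item For each $s>0$ there is $h>0$ such that $\mu(E^s)\ge(1+h)\mu(E)$ for all bounded Borel sets $E$.
\item $\Mod_p\Gamma(E,F)=\infty$ for all disjoint closed sets $E,F$ of infinite measure.
\end{enumerate}
If \eqref{eq:id} holds for $p$, then it holds for each $q<p$ for which $X$ is of uniformly locally $q$-controlled geometry.
\end{theorem}

Thus the exponents satisfying \eqref{eq:id} form an interval. Theorem~\ref{thm:char} says nothing about its length or its endpoint, and the interval can be $[1,p_0)$ for any $p_0>1$, even on a Gromov hyperbolic manifold of bounded geometry (Example~\ref{ex:open}). Our principal result is that the behavior of $\mathbb H^n$ persists for all one-ended hyperbolic groups. Here $\Confdim$ is the Ahlfors regular conformal dimension.

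\begin{theorem}\label{thm:main}
Let $G$ be a one-ended hyperbolic group. There is a number $p_G\in[1,\infty)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be a geodesic space of uniformly locally $p$-controlled geometry that is quasi-isometric to $G$ and satisfies $0<\inf_x\mu(B(x,1))\le\sup_x\mu(B(x,1))<\infty$. Then \eqref{eq:id} holds if and only if $1\le p\le p_G$.
\item If $G$ is the fundamental group of a closed aspherical $n$-manifold, then $p_G\ge n-1$.
\item We have $p_G\le\Confdim\partial G$. Equality holds unless $G$ has a one-ended, quasiconvex, almost malnormal subgroup of infinite index.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:main}
If $X$ is the universal cover of a closed Riemannian $n$-manifold of negative curvature, $n\ge2$, then \eqref{eq:id} holds for all $1\le p\le n-1$.
\end{cor}

The range is optimal in every dimension, as $\mathbb H^n$ shows. Since \eqref{eq:id} is the vanishing of the first $L^p$-cohomology, the case $p=2$ shows that the first $L^2$-Betti number vanishes for every closed aspherical manifold of dimension at least three with hyperbolic fundamental group.

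Theorem~\ref{thm:main} rests on two results about a non-elementary hyperbolic group $G$. First, a closed invariant decomposition of $\partial G$ into continua has only finitely many members of diameter greater than any given positive number (this is Theorem~\ref{thm:null}). Second, for each $p>1$ there is $q<p$ such that the functions of finite $q$-energy are dense among those of finite $p$-energy (this is Theorem~\ref{thm:dense}).

The ingredients of Theorem~\ref{thm:char} are classical; see \cite{P1,Tes}. It is closest to \cite{BBS}, where it is shown for $p>1$ that the finite-energy Liouville property is necessary for \eqref{eq:id}, and is sufficient under a global Sobolev inequality. The new content of this paper lies in Sections~\ref{sec:null}--\ref{sec:groups}.

The inequality in Theorem~\ref{thm:main}(iii) is known, and so is equality for Loewner boundaries; see \cite{BP}. Bourdon and Kleiner \cite{BK2} study the cutoff for continuous cohomology classes. They show that it equals the conformal dimension under the combinatorial Loewner property, and give amalgams for which it is smaller. For Coxeter groups, invariant decompositions into continua are described in \cite{BK1}. To our knowledge, Theorem~\ref{thm:null} and the validity of \eqref{eq:id} at the cutoff were not known for general hyperbolic groups. Theorem~\ref{thm:dense} is similar in spirit to the self-improvement argument of Keith--Kleiner and Carrasco Piaggio \cite{Car}, which concerns the conformal dimension.

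For curvature pinched between $-b^2$ and $-a^2$, Pansu \cite{P2} obtains \eqref{eq:id} up to the exponent $1+(n-2)a/b$, without needing a compact quotient. The recent proof of the Singer conjecture in dimension four \cite{OA} covers the case $n=4$, $p\le2$ of Corollary~\ref{cor:main}, and does not assume hyperbolicity. It is natural to expect \eqref{eq:id} for $p\le n-1$ on the universal cover of every closed aspherical $n$-manifold with non-amenable fundamental group. We do not prove this, as our argument uses hyperbolicity throughout.

\section{Background}\label{sec:back}

The letter $C$ denotes a constant that may change from line to line.

\begin{stass}
The space $X$ is connected and proper, $\mu$ is Borel regular, balls have finite positive measure, and $\mu(X)=\infty$.
\end{stass}

\subsection{Newton-Sobolev and Dirichlet classes}

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for each rectifiable curve $\gamma$ from $x$ to $y$. The class $D^{1,p}(X)$ consists of the measurable real functions with an upper gradient in $L^p(X)$, and $N^{1,p}(X)=D^{1,p}(X)\cap L^p(X)$. The modulus $\Mod_p\Gamma$ is the infimum of $\int\rho^p\,d\mu$ over Borel $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$.

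As in \cite{GKS}, $X$ is of \emph{uniformly locally $p$-controlled geometry} if the doubling condition and the $(1,p)$-Poincar\'e inequality hold, with uniform constants, for all balls of radius less than some $R_0$. By \cite[Theorem~5.1]{HK} and its local form \cite{BB}, after decreasing $R_0$ these balls $B$ satisfy
\begin{equation}\label{eq:pp}
\int_B|u-u_B|^p\,d\mu\le C\int_{\lambda B}g^p\,d\mu
\end{equation}
for some $\lambda\ge1$. Applying this to truncations shows that $D^{1,p}(X)\subset L^p_{\rm loc}(X)$.

Let $V$ be a connected graph of bounded degree, with a weight $m>0$ that is comparable at adjacent vertices and satisfies $m(V)=\infty$. Summing over edges, put
\[
\cE_p(f)=\sum_{\{x,y\}}|f(x)-f(y)|^p\max\{m(x),m(y)\},\qquad D^p(V)=\{f:\cE_p(f)<\infty\}.
\]
The discrete form of \eqref{eq:id} is
\begin{equation}\label{eq:idV}
D^p(V)=\ell^p(V,m)+\R .
\end{equation}
Among graphs with $m\equiv1$ it is a quasi-isometry invariant. Indeed, composition with a quasi-isometry preserves $D^p$ and $\ell^p$, and $f\circ\phi-f\in\ell^p$ if $f\in D^p$ and $\phi$ has bounded displacement.

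Given $X$ and $0<r<R_0/(100\lambda)$, let $V$ be a maximal $r$-separated subset of $X$. Join points at distance less than $4r$, and set $m(x)=\mu(B(x,r))$. This is a graph as above. Take a uniformly Lipschitz partition of unity $\{\psi_x\}_{x\in V}$ with $\psi_x=1$ on $B(x,r/4)$ and $\psi_x=0$ off $B(x,2r)$. Put $Pf=\sum_xf(x)\psi_x$.

\begin{lemma}\label{lem:disc}
The map $P$ sends $D^p(V)$ into $D^{1,p}(X)$, and \eqref{eq:id} is equivalent to \eqref{eq:idV}.
\end{lemma}

\begin{proof}
On $B(x,r)$, the local Lipschitz constant of $Pf$ is at most $C\max|f(y)-f(x)|$, the maximum being over neighbors $y$ of $x$. This gives the first claim. Since $Pf=f(x)$ on $B(x,r/4)$, the relation $Pf-c\in L^p$ implies $f-c\in\ell^p$. So \eqref{eq:id} implies \eqref{eq:idV}.

Conversely, let $u$ have an upper gradient $g\in L^p$, and put $f(x)=u_{B(x,r)}$. For adjacent $x,y$, inequality \eqref{eq:pp} gives
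\[
|f(x)-f(y)|^pm(x)+\int_{B(x,r)}|u-f(x)|^p\,d\mu\le C\int_{B(x,5\lambda r)}g^p\,d\mu .
\]
The balls on the right have bounded overlap. Hence $f\in D^p(V)$, and $f-c\in\ell^p$ implies $u-c\in L^p$.
\end{proof}

\subsection{Hyperbolic groups}

We refer to \cite{BH} for standard facts. Let $G$ be a non-elementary hyperbolic group, identified with the vertex set of a Cayley graph with $m\equiv1$. We write $e$ for the identity, $|x|$ for the word length, $G_j=\{x:|x|=j\}$, $Z=\partial G$ and $\overline G=G\cup Z$.

For small $\eps>0$, the compact space $\overline G$ has a metric $\varrho$ such that $\varrho(a,b)$ is comparable to $\exp(-\eps(a|b))$ for $a\ne b$, where $(a|b)$ is the Gromov product at $e$; see \cite{BHK} or \cite[Section~2]{BK2}. Balls, distances and diameters in $\overline G$ refer to $\varrho$. Put $r_j=\exp(-\eps j)$. The following properties are immediate from the form of $\varrho$.
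\begin{enumerate}[label=(H\arabic*)]
\item There is $C_0\ge1$ such that $\varrho(x,a)\le C_0r_{|x|}$ whenever $a$ is adjacent to $x$, or $x$ lies on a geodesic from $e$ to $a\in\overline G$.
\item For each $L$ there is $C$ such that every vertex $y\in B(x,Lr_{|x|})$ satisfies $(x|y)\ge|x|-C$. In that case $|y|\ge|x|-C$ and $|x^{-1}y|\le|y|-|x|+2C$. A ball of radius $Lr_j$ contains boundedly many vertices of length at most $j+L$.
\end{enumerate}
Up to a bounded error, $(x^{-1}a|x^{-1}b)=(a|b)+|x|-(a|x)-(b|x)$. So with $r=r_{|x|}$ we have
\begin{equation}\label{eq:conf}
\varrho(x^{-1}a,x^{-1}b)\approx\frac{r\,\varrho(a,b)}{(r+\varrho(a,x))(r+\varrho(b,x))}.
\end{equation}
In particular, there is $C_1\ge1$ such that, if $\varrho(a,x)\le3C_0r$, then for all $b\in\overline G$
\begin{equation}\label{eq:zoom}
C_1^{-1}\min\{1,\varrho(a,b)/r\}\le\varrho(x^{-1}a,x^{-1}b)\le C_1\min\{1,\varrho(a,b)/r\}.
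\end{equation}

\subsection{Entropy}

We write $\sH$ for Shannon entropy and $\sI$ for mutual information. Logarithms are to base $2$. Let $(s_i)$ be a stationary process on a finite alphabet, with entropy rate $h$. By the chain rule, the entropy of $(s_1,\dots,s_n)$ given either its past or its future is $nh$. Hence
\begin{equation}\label{eq:iota}
\iota_n:=\sI\big(s_1,\dots,s_n;(s_i)_{i\le0}\big)=\sI\big(s_1,\dots,s_n;(s_i)_{i>n}\big)=o(n).
\end{equation}

\section{The case of general spaces of uniformly locally controlled geometry}

For $A\subset V$, let $\partial A$ be the set of vertices outside $A$ that have a neighbor in $A$.

\begin{lemma}\label{lem:graph}
The identity \eqref{eq:idV} holds if and only if
\begin{enumerate}
\item[(a$'$)] $m(A)\le Cm(\partial A)$ for all finite $A\subset V$, and
\item[(b$'$)] there is no $f\in D^p(V)$ for which $\{f\le0\}$ and $\{f\ge1\}$ both have infinite mass.
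\end{enumerate}
If it holds for $p$, then it holds for all $1\le q<p$. Moreover, {\rm(a$'$)} implies that
\begin{equation}\label{eq:sob}
\|f\|_p^p\le C\cE_p(f)\qquad\text{whenever } m(\{|f|>t\})<\infty\text{ for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:idV}. Then (b$'$) is clear. The natural map $\ell^p\to D^p(V)/\R$ is a bounded bijection of Banach spaces, so its inverse is bounded. Testing this on indicator functions gives (a$'$).

Assume (a$'$). By exhaustion it extends to all sets of finite mass. If $f\ge0$ is bounded and its support has finite mass, then applying (a$'$) to the sets $\{f^p>t\}$ and integrating in $t$ gives
\[
\|f\|_p^p\le C\cE_1(f^p)\le C\|f\|_p^{p-1}\cE_p(f)^{1/p}.
\]
Truncation now yields \eqref{eq:sob}.

Assume also (b$'$). Let $f\in D^p(V)$ and $c=\sup\{t:m(\{f<t\})<\infty\}\in[-\infty,\infty]$. For $t>c$, the set $\{f>t\}$ has finite mass by (b$'$). So \eqref{eq:sob} bounds $\|(t-f)_+\|_p^p$ for $t<c$, and $\|(f-t)_+\|_p^p$ for $t>c$, by $C\cE_p(f)$. Hence $c$ is finite and $f-c\in\ell^p$.

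Finally, in (b$'$) we may take $0\le f\le1$, and then $\cE_p(f)\le\cE_q(f)$ for $q<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (a) and (b). For finite $A\subset V$, put $E=\bigcup_{x\in A}B(x,r)$. Then $E^r\setminus E\subset\bigcup_{y\in\partial A}B(y,r)$, so (a$'$) holds. If $f$ violated (b$'$), then the sets $\{Pf\le0\}$ and $\{Pf\ge1\}$ would violate (b). So \eqref{eq:id} follows from Lemmas~\ref{lem:disc} and~\ref{lem:graph}.

Assume \eqref{eq:id}, so that (a$'$) holds for every small $r$. Given a bounded Borel set $E$, let $A=\{x\in V:B(x,r)\cap E\ne\emptyset\}$. The balls $B(y,r)$ with $y\in\partial A$ lie in $E^{6r}\setminus E$. Hence $\mu(E)\le m(A)\le C\mu(E^{6r}\setminus E)$, which gives (a).

Suppose that $\rho\in L^p(X)$ is admissible for $\Gamma(E,F)$, with $E,F$ as in (b). Let $u(x)$ be the minimum of $1$ and the infimum of $\int_\gamma\rho\,ds$ over curves from $E$ to $x$. Then $u$ is measurable and has $\rho$ as an upper gradient \cite[Section~7]{GKS}. It equals $0$ on $E$ and $1$ on $F$, contradicting \eqref{eq:id}.

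The last assertion follows from Lemma~\ref{lem:graph}, with $r$ small enough for both exponents.
\end{proof}

\begin{example}\label{ex:open}
Let $p_0>1$, let $k\ge p_0-1$ be an integer, and put $t_0=4/(p_0-1)$. Equip $X=[t_0,\infty)\times\mathbb T\times\mathbb T^k$ with the Riemannian metric
\[
dt^2+e^{2t}dx^2+b(t)^2|dy|^2,\qquad b(t)^k=e^{(p_0-1)t}t^{-2}.
\]
The volume density is $v(t)=e^{p_0t}t^{-2}$. Since $(p_0-1)/(2k)\le b'/b\le1$, this manifold has bounded geometry.

Let $\ell(z,z')$ be the first height at which $z,z'\in\mathbb T^{k+1}$ have horizontal distance at least $1$. The distance from $(t,z)$ to $(t',z')$ is $t+t'-2\min\{t,t',\ell(z,z')\}+O(1)$, and $\ell(z,z'')\ge\min\{\ell(z,z'),\ell(z',z'')\}-C$. So $X$ is Gromov hyperbolic.

For $p\ge p_0$, the function $\sin x$ has finite $p$-energy and violates \eqref{eq:id}. For $p<p_0$ and $u\in D^{1,p}(X)$, Hardy's inequality in $t$ shows that $u(t,\cdot)$ has a limit $u_\infty$ in $L^p(\mathbb T^{k+1})$ with $u-u_\infty\in L^p(X)$. Since $b\le Ce^t$ and $\int e^{-pt}v\,dt=\infty$, the flat gradient of $u(t,\cdot)$ tends to $0$ in $L^p$ along a sequence $t\to\infty$. So $u_\infty$ is constant. Thus \eqref{eq:id} holds exactly for $p\in[1,p_0)$.
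\end{example}

\section{Invariant decompositions of the boundary of a hyperbolic group}\label{sec:null}

\begin{theorem}\label{thm:null}
Let $\sim$ be a closed $G$-invariant equivalence relation on $Z$ whose classes are connected. Then for each $\delta_1>0$, only finitely many classes have diameter at least $\delta_1$.
\end{theorem}

The proof studies random paths that run along a class. We first show that such a path cannot be random in both directions of time unless it visits a fixed finite set of classes. If there were infinitely many large classes, we could steer a path away from that set.

\subsection{Hulls and trees}

The quotient $Y=Z/{\sim}$ is compact and metrizable; fix a metric $\sigma$ on it. Put $\delta=\min\{1,\delta_1/2\}/C_1$ and
\[
W=\{F\in Y:\diam F\ge\delta\},\qquad C_F=\{x\in G:x^{-1}F\in W\}.
\]
The set $W$ is compact because $\sim$ is closed. We call $C_F$ the \emph{hull} of $F$, and note that $C_{gF}=gC_F$. By \eqref{eq:conf}, $\dist(x,F)\le Cr_{|x|}$ for $x\in C_F$. Distinct classes are disjoint compact sets, so
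\begin{equation}\label{eq:finite}
C_F\cap C_{F'}\ \text{ is finite whenever }F\ne F'.
\end{equation}

Define a $G$-invariant metric on $Y$ by $\sigma^*(F,F')=\sup_{g\in G}\sigma(gF,gF')$. If $F,F'\in W$, then $g\in C_{gF}\cap C_{gF'}$, and so $\dist(gF,gF')\le Cr_{|g|}$. Hence $\sigma(gF,gF')\to0$ uniformly on $W\times W$ as $|g|\to\infty$. Therefore $\sigma^*$ is continuous on $W\times W$.

\begin{lemma}\label{lem:tree}
There is $K\ge1$ such that, for each class $F$ with $\diam F\ge\delta_1$, there is a map $\tau$ from finite binary words to $C_F$ with the following properties: $\tau(\emptyset)=e$, the map $\tau$ is injective on the words of each length, and
\[
|v|\le|\tau(w)^{-1}\tau(wv)|\le K|v|\qquad\text{for all words }w,v .
\]
\end{lemma}

\begin{proof}
Choose an even integer $M$ with $\kappa:=r_{M/2}<\min\{\delta_1/2,1/(4C_0)\}$. Pick $z_\emptyset\in F$ and put $z_{w0}=z_w$. Since $F$ is connected, we can pick $z_{w1}\in F$ with $\varrho(z_w,z_{w1})=\kappa^{2|w|+1}$. Then $\varrho(z_w,z_{wv})\le2\kappa^{2|w|+1}$. Let $\tau(w)$ be the vertex of length $M|w|$ on a geodesic ray from $e$ to $z_w$. By (H1) it is within $C_0\kappa^{2|w|}$ of $z_w$.

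Some point of $F$ is at distance at least $\delta_1/2$ from $z_w$, so $\tau(w)\in C_F$ by \eqref{eq:zoom}. Distinct words $w,w'$ of length $n$ satisfy $\varrho(z_w,z_{w'})\ge\kappa^{2n-1}/2>2C_0\kappa^{2n}$, which gives injectivity. Finally, $\varrho(\tau(w),\tau(wv))\le3C_0r_{M|w|}$. So (H2) gives $M|v|\le|\tau(w)^{-1}\tau(wv)|\le M|v|+C$.
\end{proof}

\begin{defn}
A \emph{tree of depth $T\le\infty$} for $F\in W$ is a map $\tau$ with the properties in Lemma~\ref{lem:tree}, defined on words of length at most $T$. Given a \emph{branch} $b\in\{0,1\}^T$, we write
\[
X_t=\tau(b_1\cdots b_t),\qquad F_t=X_t^{-1}F\in W,\qquad s_t=X_{t-1}^{-1}X_t .
\]
The increments $s_t$ lie in $A=\{s\in G:|s|\le K\}$. A \emph{$T$-process} is a random triple $(F,\tau,b)$ of this kind.
\end{defn}

Note that $v\mapsto X_t^{-1}\tau(b_1\cdots b_tv)$ is a tree for $F_t$.

\subsection{An entropy estimate}

\begin{lemma}\label{lem:entropy}
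There are a finite set $S\subset W$ and numbers $0<\eta\le1/4$ and $T_0$ such that no $T$-process with $T_0\le T<\infty$ satisfies all of the following.
\begin{enumerate}
\item Almost surely, $F_t\notin S$ for $0\le t<T$.
\item $\sH(b\mid F,\tau)\ge(1-\eta)T$.
\item $\sH(X_T\mid F_T)\ge T/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not, and choose such a process for every triple $(S,\eta,T_0)$. These triples form a directed set, with $S$ increasing, $\eta\to0$ and $T_0\to\infty$. Pass to a subnet along which, for every $n$, the law of $(s_{t+1},\dots,s_{t+n})$ converges, where $t$ is uniform in $\{0,\dots,T-n\}$. The limits are the marginals of a stationary law $\mathbf m$ on $A^{\mathbb Z}$. Let $\iota_n$ be as in \eqref{eq:iota} for $\mathbf m$. Below, $o(1)$ refers to the subnet, with $n$ fixed.

A sequence in the support of $\mathbf m$ defines a path $(x_i)_{i\in\mathbb Z}$ with $x_0=e$, $x_i=x_{i-1}s_i$ and $|x_i|\ge|i|$. Each finite part of this path lies in a hull. Since the sets $x_iW$ are compact, the whole path lies in $C_\Phi$ for some $\Phi\in W$. By \eqref{eq:finite}, either half of the path determines $\Phi$. Thus $\Phi$ is a function of $(s_i)_{i\le0}$, and $x_{2n}^{-1}\Phi$ is a function of $(s_i)_{i>2n}$. So under $\mathbf m$,
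\begin{equation}\label{eq:small}
\sI(s_1,\dots,s_{2n};\Phi)\le\iota_{2n},\qquad \sI(s_1,\dots,s_{2n};x_{2n}^{-1}\Phi)\le\iota_{2n}.
\end{equation}

\emph{Step 1: a second class and a root.} Fix $n$ and consider one of our processes. Choose $t$ independently and uniformly in $\{0,\dots,T-2n\}$, and put
\[
w=(s_{t+1},\dots,s_{t+2n}),\quad g=X_t^{-1}X_{t+2n},\quad \xi=X_t^{-1}X_{t+n},\quad \zeta=g^{-1}\xi .
\]
Given all of these data, sample $\Phi'$ from the $\mathbf m$-conditional law of $\Phi$ given $(s_1,\dots,s_{2n})=w$. If $\mathbf m$ gives $w$ probability zero, set $\Phi'=*$, a symbol fixed by $G$. The mutual information across a fixed channel with finitely many inputs is continuous in the input law. So \eqref{eq:small} gives
\begin{equation}\label{eq:small2}
\sI(w;\Phi')\le\iota_{2n}+o(1),\qquad \sI(w;g^{-1}\Phi')\le\iota_{2n}+o(1).
\end{equation}

The event $\Phi'=*$ has probability $o(1)$. So does the event $\Phi'=F_t$. Indeed, if $\nu$ is the law of $\Phi$, then by (1) its probability is at most $C(n)\sup_{F\notin S}\nu(\{F\})$.

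Off these two events, $C_{F_t}\cap C_{\Phi'}$ is finite and contains $e$. We choose a uniformly random point $z$ of this set, and put $z=*$ on the exceptional events. Then $g^{-1}z$ is uniform in $C_{F_{t+2n}}\cap C_{g^{-1}\Phi'}$. Thus, given all earlier data, the law of $z$ depends only on $(F_t,\Phi')$, and the law of $g^{-1}z$ depends only on $(F_{t+2n},g^{-1}\Phi')$.

\emph{Step 2: lower bounds.} Put $\mathcal P=(t,F,\tau,b_1,\dots,b_t)$ and $\mathcal Q=(t,F_{t+2n})$. Given $\mathcal P$, the element $\xi$ is in bijection with $(b_{t+1},\dots,b_{t+n})$. By (2), the non-negative numbers $1-\sH(b_i\mid F,\tau,b_1,\dots,b_{i-1})$ have sum at most $\eta T$. Hence $\sH(\xi\mid\mathcal P)\ge n-o(1)$.

Next, fix a residue class modulo $n$. The intervals $[j+n,j+2n]$, with $j$ in this class and $0\le j\le T-2n$, cover all but at most $3n$ steps of $[0,T]$. Reveal the increments of the path over these intervals from last to first. The class $F_T$ and the later increments determine $F_{j+2n}$, so
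\[
\sH(X_T\mid F_T)\le\sum_j\sH(X_{j+2n}^{-1}X_{j+n}\mid F_{j+2n})+3n\log|A| .
\]
Summing over residue classes and using (3), we get $\sH(\zeta\mid\mathcal Q)\ge n/2-o(1)$.

By data processing, $\sI(\xi;\Phi'\mid\mathcal P)\le\sI(w;\Phi')$ and $\sI(\zeta;g^{-1}\Phi'\mid\mathcal Q)\le\sI(w;g^{-1}\Phi')$. By Step~1, conditioning further on $z$, respectively $g^{-1}z$, gives no more information. So \eqref{eq:small2} yields
\begin{equation}\label{eq:lower}
\begin{aligned}
\sH(\xi\mid\mathcal P,\Phi',z)&\ge n-\iota_{2n}-o(1),\\
\sH(\zeta\mid\mathcal Q,g^{-1}\Phi',g^{-1}z)&\ge n/2-\iota_{2n}-o(1).
\end{aligned}
\end{equation}

\emph{Step 3: upper bounds.} The point $\xi$ lies on a $K$-quasigeodesic from $e$ to $g$. By the Morse lemma and thinness of triangles, it is within a bounded word distance $C_2$ of a geodesic from $e$ to $z$ or of a geodesic from $g$ to $z$. Let $Q(z)$ be the set of vertices of length at most $Kn$ that lie within $C_2$ of a geodesic from $e$ to $z$. Then $|Q(z)|\le Cn$, with $C$ independent of $n$ and $z$. If $z\ne*$, we have shown that
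\[
\xi\in Q(z)\qquad\text{or}\qquad\zeta\in Q(g^{-1}z).
\]
Let $\pi$ be the probability of the first alternative. Given $\mathcal P$, the element $\xi$ has at most $2^n$ values, while $\zeta$ has at most $|A|^n$ values. Conditioning on whether the first alternative occurs gives the first bound below, and conditioning on the second alternative gives the other:
\begin{align*}
\sH(\xi\mid\mathcal P,z)&\le1+\log(Cn)+(1-\pi)n,\\
\sH(\zeta\mid g^{-1}z)&\le1+\log(Cn)+(\pi+o(1))\,n\log|A| .
\end{align*}
Put $\beta_n=1+\log(Cn)+\iota_{2n}$. The first bound and \eqref{eq:lower} give $\pi n\le\beta_n+o(1)$. The second bound and \eqref{eq:lower} then give $n/2\le(1+\log|A|)\beta_n$. This is false for large $n$, since $\beta_n/n\to0$.
\end{proof}

\subsection{Avoiding finitely many classes}

The argument below is modelled on the construction of badly approximable numbers by games \cite{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
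Suppose that infinitely many classes have diameter at least $\delta_1$. Let $S,\eta,T_0$ be as in Lemma~\ref{lem:entropy}.

\emph{Step 1: few branches reach a given class.} Fix $F,F'\in W$ and a tree of finite depth $T\ge T_0$ for $F$. Then fewer than $2^{(1-\eta)T}$ branches satisfy both $F_T=F'$ and $F_t\notin S$ for $t<T$. Otherwise a uniform choice among these branches would satisfy (1)--(3) of Lemma~\ref{lem:entropy}.

Choose $N\ge T_0$ with $|S|\sum_{t>N}2^{-\eta t}\le1/4$, and let
\[
S'=W\cap\{xF:|x|\le KN,\ F\in S\}\supset S .
\]
Choose an integer $L\ge\max\{N,2/\eta\}$ with $|S'|2^{-\eta L}\le1/4$. Let $F\in W\setminus S'$, and take any tree of depth $L$ for $F$. No branch has $F_t\in S$ with $t\le N$. By the preceding count, at most a quarter of the branches first meet $S$ at a later time. At most a quarter avoid $S$ and end in $S'$. So at least half of the branches satisfy
\begin{equation}\label{eq:avoid}
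F_t\notin S\ \text{ for }0\le t\le L,\qquad F_L\notin S'.
\end{equation}

\emph{Step 2: thickening.} Fix a class $F^0\notin S'$ with $\diam F^0\ge\delta_1$. Consider the finite set $S''=\{xF:|x|\le KL,\ F\in S'\}\subset Y$. Choose $\theta>0$ so small that
\begin{itemize}
\item $\sigma^*(F^0,S')\ge\theta$;
\item distinct members of $S''$ are at $\sigma^*$-distance at least $2\theta$;
\item $\sigma^*(F^*,xW)\ge\theta$ whenever $F^*\in S''$, $|x|\le KL$ and $F^*\notin xW$.
\end{itemize}
The last condition can be met because $xW$ is compact and $\sigma^*\ge\sigma$. Let $U$ and $U'$ be the open $\theta$-neighborhoods of $S$ and $S'$ in $(W,\sigma^*)$. We claim that for each $F\in W\setminus U'$ and each tree of depth $L$ for $F$, at least half of the branches satisfy
\begin{equation}\label{eq:avoid2}
F_t\notin U\ \text{ for }0\le t\le L,\qquad F_L\notin U'.
\end{equation}

If $\sigma^*(F,S'')\ge\theta$, then all branches do, by invariance of $\sigma^*$. Otherwise there is a unique $F^*\in S''$ with $\sigma^*(F,F^*)<\theta$. By the third condition, our tree is also a tree for $F^*$, and $F^*\in W\setminus S'$. If $F_t$ is within $\theta$ of some $F'\in S'$, then $F$ is within $\theta$ of $X_tF'\in S''$, and so $X_t^{-1}F^*=F'$. Hence \eqref{eq:avoid} for $F^*$ implies \eqref{eq:avoid2} for $F$. This proves the claim.

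\emph{Step 3: a stationary process.} Take an infinite tree for $F^0$, as given by Lemma~\ref{lem:tree}. Choose a branch in successive blocks of length $L$, each time uniformly among the blocks satisfying \eqref{eq:avoid2} for the current class and subtree. Then $F_t\notin U$ for all $t$. Given the previous blocks, each block has probability at most $2^{1-L}$. So for all $t,T$ and all words $v$ of length $T$,
\[
\mathbb P(b_{t+1}\cdots b_{t+T}=v\mid b_1,\dots,b_t)\le2^{2L-(1-1/L)T}.
\]

The triples $(F,\tau,b)$ of infinite depth form a compact metrizable space. Moving one step along the branch and re-rooting the tree is a continuous map of this space. Take a weak limit of the Ces\`aro averages of our process under this map. We obtain a stationary process. Since $U$ is open, it satisfies $F_t\notin U$ for all $t$, and hence $F_t\notin S$. It also satisfies
\[
\mathbb P(b_1\cdots b_T=v\mid F,\tau)\le2^{2L-(1-1/L)T},
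\]
because this inequality is preserved by averages and can be tested against continuous non-negative functions of $(F,\tau)$.

Truncate this process at depth $T\ge4L/\eta$. It satisfies (1) and (2) of Lemma~\ref{lem:entropy}, and so $\sH(X_T)\ge(1-\eta)T$. By \eqref{eq:finite}, the class $F_T$ is a function of $(s_i)_{i>T}$. Thus \eqref{eq:iota} gives $\sI(X_T;F_T)=o(T)$. So (3) also holds for large $T$, contradicting Lemma~\ref{lem:entropy}.
\end{proof}

\section{Energy minimizers on hyperbolic groups}\label{sec:min}

In this section, constants may depend on $G$ and $p$. Our goal is the following.

\begin{theorem}\label{thm:dense}
For each $p>1$ there is $q\in[1,p)$ such that $D^q(G)$ is dense in $D^p(G)$ with respect to the seminorm $\cE_p^{1/p}$.
\end{theorem}

Let $\cT_k(u)$ be the part of $\cE_p(u)$ coming from edges with an endpoint of length greater than $k$. Let $|\nabla u|(y)$ be the maximum of $|u(y)-u(y')|$ over neighbors $y'$ of $y$.

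We call $u\in D^p(G)$ an \emph{$R$-minimizer} if it minimizes $\cE_p$ among all functions that agree with $u$ on $\{|x|\le R\}$. No condition is imposed at infinity. By pointwise compactness and Fatou's lemma, each $f\in D^p(G)$ agrees on $\{|x|\le R\}$ with an $R$-minimizer $f_R$. Since $\cT_R(f_R)\le\cT_R(f)$, we have
\begin{equation}\label{eq:approx}
\cE_p(f-f_R)\le2^p\,\cT_R(f)\to0\qquad\text{as }R\to\infty .
\end{equation}

\subsection{Continuity at the boundary}

Like Lebesgue's classical argument, the next proof combines monotonicity with finiteness of the energy.

\begin{lemma}\label{lem:osc}
For each $L\ge1$ there are $N$ and $C$ such that every $R$-minimizer $u$ satisfies
\[
\sum_{|x|\ge k}\osc\big(u,B(x,Lr_{|x|})\big)^p\le C\,\cT_{k-N}(u)\qquad\text{for all }k\ge R+N .
\]
In particular, $u$ extends continuously to $\overline G$.
\end{lemma}

\begin{proof}
Let $j=|x|\ge R+N$ and $r=r_j$, and let $z\in B(x,Lr)$ be a vertex. We estimate $|u(z)-u(x)|$. By symmetry, assume that $u(z)>u(x)$, and let $u(x)<\theta<u(z)$.

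The component of $\{u>\theta\}$ containing $z$ meets $\{|y|\le R\}$. Otherwise, replacing $u$ by $\theta$ on it would strictly lower the energy. So there is a path from $z$ to $\{|y|\le R\}$ on which $u>\theta$. If $N$ is large, then by (H2) this path leaves $B(x,(L+1)r)$.

For $0<t<r$, let $z_t$ be the first vertex of the path with $\varrho(z,z_t)\ge t$. By (H1) and (H2), we have $|\varrho(z,z_t)-t|\le C_0r_{|z_t|}$ and $(x|z_t)\ge j-C$. Let $\gamma_t$ be a geodesic from $x$ to $z_t$. For $y\in\gamma_t$, the triangle inequality gives
\[
\big||y|-j-|x^{-1}y|\big|\le C,\qquad (x|y)\ge j-C,\qquad (y|z_t)\ge|y|-C .
\]
Hence $\gamma_t$ lies in $B(x,Cr)$ and meets each sphere $G_i$ in at most $C$ vertices. Moreover, $|\varrho(z,y)-t|\le Cr_{|y|}$ for $y\in\gamma_t$.

Choose $t$ uniformly, and let $\pi(y)$ be the probability that $y\in\gamma_t$. Then $\pi(y)\le Cr_{|y|}/r$ and $\sum_{y\in G_i}\pi(y)\le C$. Since $u(z_t)>\theta$, H\"older's inequality on each sphere gives
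\[
\theta-u(x)\le\sum_y\pi(y)|\nabla u|(y)\le C\sum_{i\ge j-C}\Big(\frac{r_i}{r}\sum_{y\in G_i\cap B(x,Cr)}|\nabla u|(y)^p\Big)^{1/p}.
\]
Let $\theta\to u(z)$ and apply H\"older's inequality in $i$. We obtain
\[
\osc(u,B(x,Lr))^p\le C\sum_{y\in G\cap B(x,Cr)}(r_{|y|}/r)^{1/2}\,|\nabla u|(y)^p .
\]
By (H2), a given vertex $y$ occurs here for boundedly many $x\in G_j$, and only when $j\le|y|+C$. Summing over $|x|\ge k$ proves the estimate. Taking $L=2C_0$, we see that the oscillation of $u$ near each boundary point tends to zero.
\end{proof}

Let $\cA_p$ be the space of continuous functions on $\overline G$ with finite $p$-energy. Write $a\sim_pb$ if $f(a)=f(b)$ for all $f\in\cA_p$. This is a closed invariant equivalence relation on $\overline G$, in which each vertex is its own class. On $Z$ it is the $\ell_p$-equivalence relation of \cite{BK2}. By compactness, if a compact set $\Pi\subset\overline G\times\overline G$ contains no equivalent pair, then there is a finite tuple $\Psi$ of functions in $\cA_p$ with
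\begin{equation}\label{eq:sep}
|\Psi(a)-\Psi(b)|\ge1\qquad\text{for all }(a,b)\in\Pi .
\end{equation}
The first claim below is \cite[Proposition~10.1]{BK1}; we include the short proof.

\begin{lemma}\label{lem:classes}
The classes of $\sim_p$ are connected, so Theorem~\ref{thm:null} applies to $\sim_p$ on $Z$. Any two distinct classes in $Z$ are separated by a minimizer.
\end{lemma}

\begin{proof}
Suppose that a class $F$ is contained in $N_1\cup N_2$, where $N_1,N_2$ are open sets with disjoint closures that both meet $F$. Fix $a\in F$, and take $\Psi$ as in \eqref{eq:sep} for $\Pi=\{a\}\times(\overline G\setminus(N_1\cup N_2))$. The function $f=(1-|\Psi-\Psi(a)|)_+$ equals $1$ on $F$ and vanishes off $N_1\cup N_2$. Only finitely many edges join $N_1$ to $N_2$, so $f\chi_{N_1}\in\cA_p$. This function is not constant on $F$, a contradiction.

Now let $f\in\cA_p$ and $a\in Z$. Let $x\in G_R$ and $x'\in G_{R+N}$ lie on a ray from $e$ to $a$. Lemma~\ref{lem:osc} bounds $|f_R(a)-f_R(x')|$ by $C\cT_R(f)^{1/p}$. The same bound holds for $|f_R(x')-f_R(x)|$, by summing along the ray. As $f_R(x)=f(x)$, we get $f_R(a)\to f(a)$. This gives the second claim.
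\end{proof}

\subsection{An extension lemma}

\begin{lemma}\label{lem:ext}
There are $L,J,C$ such that, for each $u\in\cA_p$ and each $j\ge0$, there is a function $v$ on $G$ with $v=u$ on $\{|y|\le j+J\}$ and
\[
\cT_{j+J}(v)\le C\sum_{x\in G_j}\osc\big(u,B(x,Lr_j)\big)^p .
\]
\end{lemma}

\begin{proof}
Put $r=r_j$. If $a\in Z$, or $a$ is a vertex with $|a|\ge j$, choose $x(a)\in G_j$ on a geodesic from $e$ to $a$. Call a class of $\sim_p$ \emph{big} if its diameter is at least $r$. All constants below are independent of $j$ and $u$.

\emph{Step 1: big classes are separated.} Let $F\ne F'$ be big, and suppose that $a\in F$ and $b\in F'$ satisfy $\varrho(a,b)<r$. Put $x=x(a)$. By \eqref{eq:zoom}, the classes $x^{-1}F$ and $x^{-1}F'$ have diameter at least $1/(2C_1)$. By Theorem~\ref{thm:null} there are only finitely many such classes, so their mutual distances are bounded below. Using \eqref{eq:zoom} again, we find $c\in(0,1/3]$ such that distinct big classes are at distance at least $3cr$.

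\emph{Step 2: bump functions.} Let $\Pi$ be the set of pairs $(a,b)$ for which there is no pair $a'\sim_pb'$ with $\varrho(a,a')<c/C_1$ and $\varrho(b,b')<c/C_1$. Take $\Psi$ as in \eqref{eq:sep}. Let $\Omega$ be the set of vertices $a$ with $|a|\ge j$ that are at distance at least $cr$ from every big class. For $a\in\Omega$ and $x=x(a)$, put
\[
\phi_a(b)=\min\big\{1,\ \big(2-2|\Psi(x^{-1}b)-\Psi(x^{-1}a)|\big)_+\big\}.
\]
Then $\cE_p(\phi_a)\le C$. By \eqref{eq:zoom} and the uniform continuity of $\Psi$, there is $c'>0$ such that $\phi_a=1$ on $B(a,c'r)$.

We claim that $\phi_a=0$ off $B(a,3r)$. If $\phi_a(b)>0$, then there are $a'\sim_pb'$ such that $\varrho(x^{-1}a,x^{-1}a')$ and $\varrho(x^{-1}b,x^{-1}b')$ are less than $c/C_1$. By \eqref{eq:zoom}, $\varrho(a,a')<cr$. So the class of $a'$ is not big, and $\varrho(a,b')<2r$. Now \eqref{eq:zoom} applies at $b'$ and gives $\varrho(b,b')<cr$. This proves the claim.

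\emph{Step 3: gluing.} Let $\{a_i\}$ be a maximal $c'r$-separated subset of $\Omega$. By \eqref{eq:zoom} and the compactness of $\overline G$, each $x\in G_j$ equals $x(a_i)$ for boundedly many $i$. So each ball of radius $4r$ contains boundedly many $a_i$. Put $\phi_i=\phi_{a_i}$ and $\phi=\sum_i\phi_i$.

If $|y|\ge j$ and $\phi(y)<1$, then $y\notin\Omega$. In that case $y$ is within $cr$ of a unique big class $F(y)$, on which $u$ is constant. For $|y|\ge j$, define
\[
\tilde v(y)=\frac{\sum_i\phi_i(y)u(a_i)+(1-\phi(y))_+\,u(F(y))}{\max\{1,\phi(y)\}} .
\]

Choose $J$ with $C_0r_J<c$, and let $y,y'$ be adjacent vertices of length at least $j+J$. Then $\varrho(y,y')<cr$, so by Step~1, $F(y)=F(y')$ if both are defined. Thus $\tilde v(y)$ and $\tilde v(y')$ are convex combinations of the same values of $u$, taken at points of $B(y,4r)$. The coefficients are Lipschitz functions of $(\phi_i)_i$. Therefore
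\[
|\tilde v(y)-\tilde v(y')|\le C\osc(u,B(y,4r))\sum_i|\phi_i(y)-\phi_i(y')| .
\]
Boundedly many $i$ contribute, and for each of them $B(y,4r)\subset B(x(a_i),Lr)$, where $L=C_0+8$. Raise this inequality to the power $p$, sum over edges, and use $\cE_p(\phi_i)\le C$. The result is at most the right-hand side in the statement.

Set $v=u$ on $\{|y|\le j+J\}$, and $v=\tilde v$ elsewhere. It remains to consider edges from $y\in G_{j+J}$ to $y'\in G_{j+J+1}$. For these, $|u(y)-\tilde v(y')|\le\osc(u,B(x(y),Lr))$, and each $x\in G_j$ accounts for boundedly many of them.
\end{proof}

\subsection{Decay of the energy}

The last step is a version of the hole-filling argument \cite{Wid}.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $u$ be an $R$-minimizer, so that $u\in\cA_p$ by Lemma~\ref{lem:osc}. For $j\ge R$, the function $v$ of Lemma~\ref{lem:ext} is a competitor, and so $\cT_{j+J}(u)\le\cT_{j+J}(v)$. Summing over $j\ge k$ and applying Lemma~\ref{lem:osc}, we get
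\[
\sum_{j\ge k}\cT_{j+J}(u)\le C\,\cT_{k-N}(u)\qquad\text{for all }k\ge R+N .
\]
Since $\cT_k(u)$ is non-increasing, $\cT_{k+J+M}(u)\le\frac12\cT_{k-N}(u)$ for an integer $M\ge2C$. Hence $\cT_k(u)\le C(u)\theta^k$, where $\theta<1$ depends only on $G$ and $p$.

There is $\Lambda>1$ with $|G_k|\le\Lambda^k$ for all $k$. For $1\le q<p$, H\"older's inequality on each sphere gives
\[
\cE_q(u)\le C(u)\sum_k\big(\Lambda^{1-q/p}\theta^{q/p}\big)^k .
\]
This is finite for some $q<p$ depending only on $G$ and $p$. So $D^q(G)$ contains all minimizers, and these are dense by \eqref{eq:approx}.
\end{proof}

\section{The case of spaces quasi-isometric to hyperbolic groups}\label{sec:groups}

We now assume that $G$ is one-ended. Let $\mathcal I$ be the set of $p\ge1$ for which $D^p(G)=\ell^p(G)+\R$. Since $G$ is non-amenable, (a$'$) and \eqref{eq:sob} hold. In particular, $\ell^p(G)+\R$ is closed in $D^p(G)$.

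\subsection{The endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:graph}, $\mathcal I$ is an initial interval. If $f$ violated (b$'$) for $p=1$, then by the coarea formula some set $\{f>t\}$ with $0<t<1$ would have finite boundary. Both this set and its complement are infinite, which is impossible as $G$ is one-ended. So $1\in\mathcal I$. For $a\in Z$ and large $p$, the function $\varrho(a,\cdot)$ belongs to $\cA_p$ by (H1), and it is not constant on $Z$. So $\mathcal I$ is bounded.

Let $p\notin\mathcal I$. Then $\ell^p(G)+\R$ is a proper closed subspace of $D^p(G)$. By Theorem~\ref{thm:dense}, there are $q<p$ and $f\in D^q(G)$ outside this subspace. Since $\ell^q\subset\ell^p$, we get $q\notin\mathcal I$. Thus the complement of $\mathcal I$ has no least element, and $\mathcal I=[1,p_G]$ for some $p_G$.

For $X$ as in the statement, the graph $V$ of Lemma~\ref{lem:disc} is quasi-isometric to $G$, and its weight is comparable to $1$. So \eqref{eq:id} holds if and only if $p\in\mathcal I$.
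\end{proof}

\subsection{The classes above the cutoff}

\begin{prop}\label{prop:struct}
The relation $\sim_p$ has more than one class in $Z$ if and only if $p>p_G$. In that case, each class $F$ with more than one point is the limit set of its stabilizer $H$, and $H$ is one-ended, quasiconvex, almost malnormal and of infinite index.
\end{prop}

\begin{proof}
By \eqref{eq:sob}, a function in $\cA_p$ lies in $\ell^p(G)+\R$ exactly when it is constant on $Z$. Since $\cA_p$ contains the minimizers, it is dense in $D^p(G)$. This gives the first claim.

Let $Q$ be the set of vertices on geodesics with both ends in $F$. It is quasiconvex and $H$-invariant, and its limit set is $F$. For $x\in Q$, the diameter of $x^{-1}F$ is bounded below. By Theorem~\ref{thm:null}, $x^{-1}F$ takes only finitely many values, so $Q$ is a finite union of $H$-orbits. Hence $H$ is quasiconvex and $\partial H=F$. It is one-ended because $F$ is connected, and it has infinite index because $F\ne Z$. If $g\notin H$, then $gF\cap F=\emptyset$, so $H\cap gHg^{-1}$ is finite.
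\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We use the following known fact: $\Confdim Z$ is the infimum of those $p$ for which $\cA_p$ separates the points of $Z$. See \cite{BK2}, which builds on \cite{BP,Car}. By Proposition~\ref{prop:struct}, it gives $p_G\le\Confdim Z$. If $p_G<p<\Confdim Z$, then $\sim_p$ has a class with more than one point, and Proposition~\ref{prop:struct} provides the subgroup.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

We use three facts about the topological dimension of compact metric spaces; see \cite{HW}.
\begin{enumerate}[label=(D\arabic*)]
\item If $\mathcal H^{k+1}(E)=0$, then $\dim E\le k$.
\item Suppose that, for each $\delta>0$, there is a continuous map from $E$ to a compact metric space of dimension at most $k$ whose fibers have diameter less than $\delta$. Then $\dim E\le k$.
\item If $E$ is a countable union of closed sets of dimension at most $k$, then $\dim E\le k$.
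\end{enumerate}
We also use two results on cohomological dimension. A torsion-free hyperbolic group $H$ satisfies $\dim\partial H=\operatorname{cd}H-1$ \cite{BM}. A subgroup of infinite index in an $n$-dimensional Poincar\'e duality group has cohomological dimension at most $n-1$ \cite{Stb}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $p=n-1$, and suppose that $p>p_G$. By Proposition~\ref{prop:struct} and the results just quoted, $\dim Z=n-1$, while every class of $\sim_p$ has dimension at most $n-2$.

We first show that $Y=Z/{\sim_p}$ has dimension at most $n-2$. Let $\delta>0$. By Lemma~\ref{lem:classes} and compactness, there is a finite tuple $U=(u_1,\dots,u_k)$ of minimizers such that the induced map $Y\to\R^k$ has fibers of diameter less than $\delta$. The balls $B(x,2C_0r_j)$ with $x\in G_j$ cover $Z$. By Lemma~\ref{lem:osc},
\[
\sum_{x\in G_j}\big(\diam U(B(x,2C_0r_j))\big)^{n-1}\to0\qquad\text{as }j\to\infty .
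\]
So $\mathcal H^{n-1}(U(Z))=0$. Now (D1) and (D2) give $\dim Y\le n-2$.

Next, let $F_1,\dots,F_l$ be the classes of diameter at least $\delta$. Let $Y_\delta$ be the quotient of $Z$ in which only the other classes are collapsed. By Theorem~\ref{thm:null}, the diameters of distinct classes tend to zero. So this finer relation is closed, and $Y_\delta$ is compact and metrizable. The space $Y_\delta$ is the union of copies of $F_1,\dots,F_l$ and a copy of an open subset of $Y$, which is $\sigma$-compact. By (D3), $\dim Y_\delta\le n-2$.

The fibers of $Z\to Y_\delta$ have diameter less than $\delta$. So (D2) gives $\dim Z\le n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The fundamental group is hyperbolic and one-ended, and the manifold is aspherical. The universal cover has bounded geometry, so it satisfies the hypotheses of Theorem~\ref{thm:main}(i) for every $p$. The claim follows from parts (i) and (ii).
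\end{proof}

\end{document}
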